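\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\di}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{The continuum limit of discrete gravity\\ with light-like curvature defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wieland's model of discrete gravity glues cells of constant curvature along null surfaces. Whether its continuum limit is general relativity was left open. We answer this question for the solutions that carry a metric, in the limit where tetrad and connection converge uniformly and the total curvature of the defects stays bounded. No symmetry or energy condition is assumed. Every limit has scalar curvature $4\Lambda$ and obeys a quadratic field equation for the self-dual curvature. This excludes the Schwarzschild and Kerr geometries, as well as an additional scalar mode. For embedded defects we determine all Einstein limits. Apart from constant curvature, they are locally exactly the non-twisting spaces of Petrov type N. Each of these is approximated to first order by exact solutions of the model.
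\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be the self-dual area two-form of a tetrad $e$, and let $F$ be the curvature of the self-dual connection $A$. The two-form
\begin{equation}
W=F-\frac{\Lambda}{3}\Sigma
\end{equation}
measures the deviation from constant curvature. In the model proposed by Wieland \cite{W}, it vanishes in four-dimensional cells and is concentrated on the null surfaces between them. The solutions given in \cite{W} are plane-fronted impulses on a single such surface, for $\Lambda=0$. The smooth geometries that arise from many colliding defects were not determined. Two possibilities were raised: general relativity, or a metric theory with a further scalar mode, such as the Starobinsky model.

We will consider the solutions that have a tetrad in every cell. A smooth geometry is called a \emph{continuum limit} if it is a uniform limit of their tetrads and connections, with bounded total curvature on the defects. For any $\Lambda$, we will prove the following.
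\begin{itemize}
\item[(A)] \emph{Every continuum limit is torsionless and satisfies
\begin{equation}\label{main}
R=4\Lambda,\qquad W^{AB}\wedge W^{CD}=0
\end{equation}
for all values of the spinor indices. An Einstein limit is therefore of Petrov type N or O at each point.}
\item[(B)] \emph{Suppose a smooth torsionless geometry has $W^{AB}=\di u\wedge\Gamma\,\ell^A\ell^B$, where $\Gamma$ is a complex one-form and the level sets of $u$ are null with normal $\ell^A\bar\ell^{\bar A}$. Then it is locally a continuum limit of embedded defects. The error is of first order in their spacing.}
\item[(C)] \emph{Near a point where its Weyl tensor is non-zero, an Einstein space with cosmological constant $\Lambda$ is a continuum limit of embedded defects if and only if it is of type N and its principal null congruence has no twist.}
\end{itemize}
The vacuum sector of the limit thus consists of the Kundt and Robinson--Trautman waves of type N \cite{Exact}, together with the spaces of constant curvature. Neither of the two possibilities is realised.

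Several earlier results are close to ours. For Regge calculus \cite{Regge}, Cheeger, M\"uller and Schrader \cite{CMS} showed that curvature measures converge under well-shaped refinement of an arbitrary Riemannian metric. Neiman \cite{Neiman} found an obstruction to using flat polytopes with null faces instead. It rests on the absence of expansion on a null hyperplane, whereas the interfaces below may expand and shear. The matching across one null surface is well understood \cite{Penrose,BI,MM}. Barrab\`es and Hogan \cite{BH} found the condition for two homogeneous plane signals to leave a flat region after colliding, and our equation \eqref{corner} is its general local form. Single impulses have been obtained as limits of smooth type N waves \cite{P,PG}; statement (B) goes in the opposite direction. For plane waves, such a construction was given by van de Meent \cite{vdM} in 't~Hooft's model of string defects. Finally, the integration by parts behind (A) is an instance of compensated compactness \cite{RRT}, see \cite{CG} for its use with connections.

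\section{Field equations at the defects}

\subsection{Tetrad and connection on a null surface}

We write the tetrad as a Hermitian matrix of one-forms and the connection as a traceless one,
\begin{equation}
e=\begin{pmatrix}v&m\\ \bar m&n\end{pmatrix},\qquad
A=\begin{pmatrix}a&b\\ c&-a\end{pmatrix},\qquad g=2(m\bar m-vn).
\end{equation}
If $\tilde e$ denotes the adjugate matrix of $e$, the area two-form is
\begin{equation}\label{Sigma}
\Sigma=-\frac12\,e\wedge\tilde e=
\begin{pmatrix}\frac12(m\wedge\bar m-v\wedge n)&v\wedge m\\ n\wedge\bar m&\frac12(v\wedge n-m\wedge\bar m)\end{pmatrix}.
\end{equation}
The torsion $De=\di e+A\wedge e-e\wedge A^\dagger$ vanishes when
\begin{subequations}
\begin{align}
\di v+(a+\bar a)\wedge v+b\wedge\bar m+\bar b\wedge m&=0,\label{dv}\\
\di m+(a-\bar a)\wedge m+b\wedge n+\bar c\wedge v&=0,\label{dm}\\
\di n-(a+\bar a)\wedge n+c\wedge m+\bar c\wedge\bar m&=0.\label{dn}
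\end{align}
\end{subequations}
The components of $F=\di A+A\wedge A$ are
\begin{equation}\label{Fcomp}
F_{11}=\di a+b\wedge c,\qquad F_{12}=\di b+2a\wedge b,\qquad F_{21}=\di c-2a\wedge c.
\end{equation}

A frame is \emph{adapted} to a spinor $\ell$ if $\ell=(1,0)^T$ in that frame. Then $\ell^A\ell_B$ is, up to sign, the matrix
\begin{equation}
E=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\end{equation}
The null vector $V$ defined by $e(V)=\ell\ell^\dagger$ satisfies $g(V,\cdot)=-n$. A hypersurface is null with generator $V$ precisely when $n$ pulls back to zero. On such a surface \eqref{dn} gives $c\wedge m+\bar c\wedge\bar m=0$, hence $c(V)=0$. The spinor $\ell$ is therefore parallel along the generators, up to scale.

\subsection{Glueing along an interface}

We use three consequences of the action, which are derived in sections 3.2 and 3.3 of \cite{W}.
\begin{itemize}
\item[(i)] In each cell, $W=0$ and $D\Sigma=0$.
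\item[(ii)] On either side of an interface, the pull-back of $\Sigma_{AB}$ is a constant multiple of $\pi_{(A}\ell_{B)}$, with $\pi$ a spinor-valued two-form. An $SL(2,\C)$ transition function identifies the pairs $(\pi,\ell)$ of the two sides. After this identification the pulled-back connections differ, in an adapted frame, by
\begin{equation}\label{Cgen}
C=\begin{pmatrix}-\kappa\lambda&\Gamma\\0&\kappa\lambda\end{pmatrix},\qquad \kappa=\frac{2\I}{\beta+\I}.
\end{equation}
Here $\lambda$ is a real one-form, $\Gamma$ is a complex one-form, and $\beta\neq0$ is the real Barbero--Immirzi parameter.
\item[(iii)] A corner is adjacent to four cells and carries a two-form $\alpha$. In each of these cells, the $\pi$ of one interface pulls back to $\pm\alpha$ times the $\ell$ of the other interface.
\end{itemize}

The bulk action is topological and does not force $\Sigma$ to have the form \eqref{Sigma}. We call a solution \emph{metric} if $\Sigma$ has this form in every cell, with a real non-degenerate tetrad. The fields are smooth up to the boundary of each cell, and the tetrads have a common orientation and time orientation. These are the solutions that describe a Lorentzian geometry. For them, $D\Sigma=0$ is equivalent to $De=0$.

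\paragraph{Form of the jump} On every interface of a metric solution,
\begin{equation}\label{jump}
C=\Gamma E,\qquad \Gamma=\psi\,\bar m+\phi\,m,\qquad \phi=\bar\phi,\qquad DC=0 .
\end{equation}
We take $C$ to be the future value of the connection minus the past value.

To derive \eqref{jump}, note that the tetrad is injective on the tangent space of the interface. By (ii), $\Sigma_{21}=n\wedge\bar m$ pulls back to zero, so $n$ does as well. The pull-back of $\Sigma$ fixes that of $e$ up to a sign, and the time orientation fixes the sign. Hence $e$ has the same pull-back from both sides.

Now subtract the two copies of \eqref{dm}. This gives $(\kappa-\bar\kappa)\,\lambda\wedge m=0$. Since $\kappa$ is not real and $\lambda$ is real, $\lambda$ is proportional to both $m$ and $\bar m$, so it vanishes. Subtracting the two copies of \eqref{dv} then gives $\Gamma\wedge\bar m+\bar\Gamma\wedge m=0$, which is the stated form of $\Gamma$. Finally, $F$ has the same pull-back from both sides and $C\wedge C=0$. Thus $DC=\di C+A\wedge C+C\wedge A=0$, with $A$ taken from either side.

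The two-form $n\wedge\bar m$ is self-dual and $n\wedge m$ is anti-self-dual. So $\psi$ is the amplitude of an impulsive wave, and $\phi$ is that of a shell of null dust. We allow either sign of $\phi$.

\paragraph{The converse} Two cells of constant curvature that induce the same tetrad on a null interface, with a jump of the form \eqref{jump}, solve the remaining interface equations of \cite{W}. For $\lambda=0$ these read
\begin{equation}\label{spin}
D\ell=\omega\,\ell+\iota_\Xi\pi,\qquad D\pi+\omega\wedge\pi=0,
\end{equation}
with multipliers $\omega$ and $\Xi$ common to both sides. The vector $\Xi$ is dual to the multiplier $\Psi_{ab}$ of \cite{W}.

Indeed, the second component of $\pi$ is a non-zero multiple of $m\wedge\bar m$. Since $c(V)=0$, the first equation can be solved for $\Xi$ and $\omega$. In three dimensions $\pi_{(A}\wedge\iota_\Xi\pi_{B)}=0$. Hence $D\Sigma=0$ becomes $(D\pi+\omega\wedge\pi)_{(A}\ell_{B)}=0$, which is the second equation. The same multipliers work on the other side, because $C\ell=0$ and $C\wedge\pi=0$.

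\subsection{Collisions at a corner}

As in \cite{W}, a corner is a crossing of two null surfaces. It is spacelike, and its four interfaces leave it along its four null normal half-lines.

By (iii), each transition function maps the two spinors of one cell to those of the next, up to signs. The product of the four transition functions has unit determinant, so it is $\pm1$. There is thus no conical singularity. The Lorentz frames can be matched across the interfaces, and from now on we use matched frames.

Take the spinors $\ell_1,\ell_2$ of the two null surfaces as a basis. Pull back to the corner the jumps $C_1,C_1'$ across the two halves of the first surface, and the jumps $C_2,C_2'$ across those of the second. We claim that
\begin{equation}\label{corner}
C_1=C_1'=\Gamma_1E,\qquad C_2=C_2'=\Gamma_2E^T,\qquad \Gamma_1\wedge\Gamma_2=0 .
\end{equation}

Going around the corner gives $C_1-C_1'=C_2-C_2'$. The left side is proportional to $E$ and the right side to $E^T$, so both vanish. The four pulled-back connections therefore share the same $a$. Their other entries are $b$ or $b+\Gamma_1$, and $c$ or $c+\Gamma_2$. In all four cells $F_{11}=\di a+b\wedge c$ equals the same two-form $\Lambda\Sigma_{11}/3$. The alternating sum of these four equations is $\Gamma_1\wedge\Gamma_2=0$.

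With $\Gamma_1=\psi_1\bar m+\phi_1m$ and $\Gamma_2=\psi_2m+\phi_2\bar m$, the last condition reads $\psi_1\psi_2=\phi_1\phi_2$. For homogeneous plane signals, this is equations (3.30) and (3.31) of \cite{BH}. In particular, two pure waves cannot cross, in agreement with the curved interaction region of Khan and Penrose \cite{KP}.

\subsection{Networks and shells}

A \emph{network} on a coordinate box $U\subset\mathbb{R}^4$ is a decomposition into finitely many piecewise smooth cells, with fields $(e,A)$ that have the properties found above:
\begin{itemize}
\item in the cells, $De=0$ and $W=0$;
\item the interfaces are null, $e$ has the same pull-back from both sides, and \eqref{jump} holds;
\item the corners are crossings, so that \eqref{corner} holds.
\end{itemize}
Every metric solution is a network. Nothing is assumed about the number of cells at an edge or a vertex. The transversal part of the tetrad may be discontinuous.

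Joining opposite interfaces at every corner, we obtain maximal surfaces $\cS$, which we call \emph{shells}. Each interface is oriented as the boundary of its past side, so a shell has no boundary inside $U$. A shell defines a two-form $T_\cS$ whose coefficients are measures,
\begin{equation}
\int_U\chi\wedge T_\cS=\int_\cS\chi\wedge C,\qquad \|T_\cS\|=\int_\cS|C| .
\end{equation}
Norms and volume elements are the Euclidean ones of the chart. In the sense of distributions, the network satisfies
\begin{equation}\label{distr}
De=0,\qquad \di A+A\wedge A-\frac\Lambda3\Sigma=\sum_\cS T_\cS .
\end{equation}
Its \emph{total curvature} is $M=\sum_\cS\|T_\cS\|$.

\section{The continuum limit}

\subsection{Definition of the limit}

Let $(e,A)$ be smooth on $\bar U$, with $e$ non-degenerate. We call it a continuum limit if there are networks $(e_j,A_j)$ on $U$ with
\begin{equation}\label{limit}
\eps_j:=\sup_U\big(|e_j-e|+|A_j-A|\big)\longrightarrow0,\qquad \sup_jM_j<\infty .
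\end{equation}
The coordinates and matched frames of each network may be chosen freely, and the cells may have any shape. The typical situation is a stack of $1/h$ shells, each with a jump of order $h$.

From now on, fields without a subscript refer to the smooth geometry, while $C$ and $T_\cS$ refer to the network. We assume $\eps_j\le1$. The constants in $O(\cdot)$ may depend on the smooth fields and on test forms, but never on the network.

The first equation in \eqref{distr} passes to the limit, so $De=0$. In the second, we move the exterior derivative onto a test two-form $\chi$ and obtain
\begin{equation}\label{weak}
\sum_\cS\int\chi\wedge T_\cS=\int\chi\wedge W+O(\eps_j).
\end{equation}

\subsection{Equations of motion}\label{eom}

\paragraph{Three identities for a single shell} Let $f$ be a test function and $\eta$ an $\mathfrak{sl}(2,\C)$-valued test one-form. Let $I,J$ label components in a constant basis of $\mathfrak{sl}(2,\C)$. Every shell of the $j$-th network obeys
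\begin{subequations}
\begin{align}
\int\tr(D\eta\wedge T_\cS)&=O(\eps_j\|T_\cS\|),\label{id1}\\
\int f\,\tr(\Sigma\wedge T_\cS)&=O(\eps_j\|T_\cS\|),\label{id2}\\
\int f\,W^I\wedge T^J_\cS&=O(\eps_j\|T_\cS\|).\label{id3}
\end{align}
\end{subequations}

Consider the first. On each interface $D_jC=0$, so $\tr(D_j\eta\wedge C)=\di\tr(\eta\wedge C)$. When we integrate over $\cS$, the corner terms cancel in pairs because $C_1=C_1'$. Edges and vertices do not contribute to Stokes's theorem on an interface. Replacing $D_j$ by $D$ gives \eqref{id1}.

For the second, note that $\tr(\Sigma_j\wedge C)=(\Sigma_j)_{21}\wedge\Gamma=0$ on an interface, and that $\Sigma_j-\Sigma=O(\eps_j)$.

The third identity uses the collision law. On each interface let $\gamma$ be the pull-back of $A_j-A$ from the past side, so that $\gamma=O(\eps_j)$. In the cells $\di A_j=-A_j\wedge A_j+\Lambda\Sigma_j/3$. Comparing this with the definition of $W$, we find
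\begin{equation}
\di\gamma=-W+O(\eps_j).
\end{equation}
Equation \eqref{jump} gives $\di C=O(|C|)$. Therefore
\begin{equation}
\di\big(f\,\gamma^I\wedge C^J\big)=-f\,W^I\wedge C^J+O(\eps_j|C|).
\end{equation}
We integrate this over $\cS$. At a corner, the jump $C=C_1$ is continuous, while $\gamma$ changes by the jump $C_2$ of the crossing shell. The two halves of $\cS$ thus leave the corner term
\begin{equation}
\pm\int f\,C_2^I\wedge C_1^J .
\end{equation}
Its integrand is a multiple of $\Gamma_2\wedge\Gamma_1$, which vanishes by \eqref{corner}. This proves \eqref{id3}.

\paragraph{The field equations} We sum \eqref{id2} and \eqref{id3} over all shells, and apply \eqref{weak} with $\chi=f\Sigma$ and $\chi=fW^I$. The result is
\begin{equation}\label{quant}
\Big|\int f\,\tr(\Sigma\wedge W)\Big|+\Big|\int f\,W^I\wedge W^J\Big|=O\big(\eps_j(1+M_j)\big).
\end{equation}
The left side does not depend on $j$, so it vanishes in a continuum limit. By the decomposition of the curvature given in the appendix, this means
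\begin{equation}\label{matrix}
R=4\Lambda,\qquad \Psi^2=\Phi\Phi^T .
\end{equation}
Here the $3\times3$ matrices $\Psi$ and $\Phi$ represent the self-dual Weyl tensor and the traceless Ricci tensor. For an Einstein space $\Phi=0$, hence $\Psi^2=0$, which characterises the types N and O. This proves (A).

The estimate \eqref{quant} says more. If a torsionless geometry violates \eqref{main} somewhere in $U$, there is a constant $c_0>0$ such that every network with error $\eps\le1$ has
\begin{equation}\label{lower}
\eps\,(1+M)\ge c_0 .
\end{equation}
So (A) still holds if $M_j$ diverges more slowly than $1/\eps_j$. It also holds for running couplings with $\Lambda_j\to\Lambda$. We then add $|\Lambda_j-\Lambda|$ to $\eps_j$, and no other coupling enters the argument.

\paragraph{Black holes and cosmologies} In the Schwarzschild and Kerr geometries, with or without $\Lambda$, the matrix $\Psi$ has non-zero eigenvalues in the ratio $1:1:-2$. No open subset of these spaces is a continuum limit.

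For a Friedmann universe, $\Psi=0$, and $\Phi$ is invertible unless the energy density and the pressure add up to zero. Only the spaces of constant curvature survive. Finally, the Starobinsky scalar is carried by $R$, which is constant in every limit.

\subsection{Special solutions: Non-twisting waves}\label{construct}

We now prove (B). Suppose that $De=0$ and that, in an adapted frame,
\begin{equation}\label{aligned}
W=\di u\wedge\Gamma E,\qquad n\propto\di u .
\end{equation}
Choose coordinates $(u,y)$ on a small box, with $u$ increasing to the future and $y$ in a cube around $y_0$. Let $\di_y$ denote the exterior derivative along the leaves $u=\mathrm{const}$.

We combine $A$ and $e$ into a Cartan connection $\cA$, as in \cite{MacM}. It takes values in the Poincar\'e, de Sitter or anti-de Sitter algebra, according to $\Lambda$, in any faithful matrix representation. Its curvature has Lorentz part $W$ and translational part $De$. The equations in a cell therefore say that $\cA$ is flat.

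\paragraph{A gauge along the leaves} By \eqref{aligned}, $\cA$ is flat on each leaf. So there are a smooth group-valued function $K$ and a smooth Lie algebra-valued function $X$ with
\begin{equation}
\cA=K^{-1}\di K+K^{-1}XK\,\di u .
\end{equation}
The curvature is $K^{-1}(\di X\wedge\di u)K$. Along the leaves we thus have
\begin{equation}
Y:=-\di_yX=K\,\Gamma E\,K^{-1}.
\end{equation}
This one-form satisfies both $\di_yY=0$ and $Y\wedge Y=0$. Every constant multiple of $Y$ is consequently a flat connection on the leaf.

\paragraph{Construction of the network} Place leaves $u=u_i$ at a spacing $h$. On each of them, solve
\begin{equation}
G_i^{-1}\di_yG_i=h\,Y(u_i,\cdot),\qquad G_i(y_0)=\exp\big(-hX(u_i,y_0)\big).
\end{equation}
The solution depends smoothly on $(h,u_i,y)$. At $h=0$ it equals the identity, and its $h$-derivative there is $-X(u_i,\cdot)$. For small $h$ we can therefore write
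\begin{equation}
G_i=\exp(hH_i),\qquad H_i=-X(u_i,\cdot)+O(h),
\end{equation}
in the $C^1$ norm and uniformly in $i$. On the slab $u_i\le u\le u_{i+1}$ we define
\begin{equation}
G=\exp\big((u_{i+1}-u)H_i\big),\qquad \cA_h=(GK)^{-1}\di(GK).
\end{equation}
This connection is flat in each slab. Moreover $G^{-1}\partial_uG=-H_i=X+O(h)$ and $G^{-1}\di_yG=O(h)$. Hence
\begin{equation}
\cA_h=\cA+O(h)
\end{equation}
uniformly, and the tetrad of $\cA_h$ is non-degenerate for small $h$.

It remains to check the glueing at $u=u_i$. From the past side $G=1$, and the pull-back of $\cA_h$ is that of $\cA$. From the future side $G=G_i$, and the pull-back is larger by
\begin{equation}
hK^{-1}YK=h\,\Gamma E .
\end{equation}
This difference has no translational part. Both sides induce the tetrad of the smooth geometry, so the interface is null. The jump is $C=h\Gamma E$, and the rest of \eqref{jump} follows from $De=0$ and $W=0$ on the two sides, as before. There are no corners, so by \eqref{spin} the network is an exact solution of the model. It has $O(1/h)$ embedded shells with jumps of order $h$. Thus $\eps=O(h)$ and $M=O(1)$, which proves (B).

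\paragraph{Two applications} An Einstein space of type N has $W=\psi_0\,n\wedge\bar m\,E$ in a frame adapted to its principal spinor. If the twist $n\wedge\di n$ vanishes, then locally $n\propto\di u$, and (B) applies. The approximating shells are pure waves, with $\phi=0$.

We can also find the conformally flat limits. For $\Psi=0$, equation \eqref{matrix} says that the rows of $\Phi$ span a totally null subspace of $\C^3$. So $\Phi$ has rank at most one. Where it is non-zero, $W=\phi_0\,n\wedge m\,E$ in a suitable frame, which describes pure radiation. The Bianchi identity $DW=0$ gives $c\wedge n\wedge m=0$, and \eqref{dn} then gives $n\wedge\di n=0$. Hence (B) applies again. Near a point with $\Phi\ne0$, a conformally flat space is a continuum limit if and only if it has $R=4\Lambda$ and contains pure radiation.

\subsection{Special solutions: Colliding waves}

Collisions do survive in the limit, and the two sides of $\Psi^2=\Phi\Phi^T$ need not vanish. For $\Lambda=0$ and $p+q>0$, consider
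\begin{equation}\label{example}
g=-2\,\di u\,\di w+\big(p(u)+q(w)\big)^2\di x^2+\di y^2 .
\end{equation}
We take $n=\di u$, $v=\di w$ and $\sqrt2\,m=(p+q)\di x+\I\,\di y$. The structure equations give $a=0$, $\sqrt2\,b=p'\di x$ and $\sqrt2\,c=q'\di x$, so that
\begin{equation}
\sqrt2\,W=p''\,\di u\wedge\di x\,E+q''\,\di w\wedge\di x\,E^T .
\end{equation}
Replace $p$ and $q$ by their piecewise linear interpolants at spacing $h$. This gives a network with $\eps=O(h)$ and $M=O(1)$. It has $O(h^{-2})$ corners, each of them a collision of the kind found in \cite{BH}. In the limit, $\tr\Psi^2$ is a non-zero multiple of $p''q''$.

\section{Einstein limits, absence of twist}

By (A) and (B), the only case left for (C) is type N with twist. Such spaces exist \cite{Hauser} and satisfy \eqref{main}, so a further argument is needed.

We call a network \emph{embedded} if each shell $\cS$ is a topological hypersurface that separates $U$ into two open sets $U^-$ and $U^+$. The past side of each of its interfaces lies in $U^-$, and the future side lies in $U^+$. Different shells may still cross. The plan is to extract one shell from the limit, and to show that a twisting wave cannot carry it.

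\subsection{The limit of a single shell}\label{single}

Let $(e,A)$ be a limit of embedded networks with $M_j\le M$. Let $B\subset U$ be a ball on which $W\neq0$. Choose a test form $\chi$ supported in $B$ with $\int\tr(\chi\wedge W)=2$.

By \eqref{weak}, the numbers $|\int\tr(\chi\wedge T_\cS)|$ add up to at least one for large $j$. Some shell $\cS_j$ of the $j$-th network therefore has
\begin{equation}
\Big|\int\tr(\chi\wedge T_{\cS_j})\Big|\ge\frac{\|T_{\cS_j}\|}{M}>0 .
\end{equation}
Along a subsequence, $T_{\cS_j}/\|T_{\cS_j}\|$ converges weakly to a measure-valued two-form $T$, which is non-zero in $B$. From \eqref{id1} and \eqref{id3},
\begin{equation}\label{Teq}
DT=0,\qquad W^I\wedge T^J=0 .
\end{equation}
We may also assume that the closures of the $\cS_j$ converge in the Hausdorff distance. Let $\cS_\infty$ be the part of their limit that lies in $U$. It contains the support of $T$.

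\paragraph{Achronality} No two points of $\cS_\infty$ are joined by a timelike curve in $U$. Suppose that such a curve runs to the future from $q$ to $q'$. For large $j$, all curves that are $C^1$-close to it are future timelike in every cell of the $j$-th network. There are points of $U_j^+$ close to $q$, and points of $U_j^-$ close to $q'$. Join two of them by such a curve, avoiding the corners, edges and vertices. This curve must pass from $U_j^+$ to $U_j^-$ through an interface, which is impossible for a future timelike curve.

\paragraph{Convergence of the null directions} The directions of the spinors $\ell$ on $\cS_j$ converge, locally uniformly, to a continuous field $\ell_\infty$ on $\cS_\infty$.

To show this, we follow the generators. A generator of $\cS_j$ meets a corner transversally and continues in the opposite interface with the same $\ell$. It can only be obstructed at an edge or a vertex, and this happens for a set of generators of measure zero. Indeed, for fixed $j$ the flux $\I m\wedge\bar m$ of the generators is continuous at corners and changes at a bounded rate between them. The flux into a $\delta$-neighbourhood of the edges and vertices is of order $\delta$.

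On the remaining generators we can scale $\ell$ so that the continuous pair $(x(s),\ell(s))$ solves
\begin{equation}
e_j(\dot x)=\ell\ell^\dagger,\qquad \dot\ell=-A_j(\dot x)\,\ell .
\end{equation}
These equations converge uniformly to the smooth equations for null geodesics of $g$.

Now let points $q_j\in\cS_j$ converge to $q\in U$ along a subsequence, with converging unit spinors. After an arbitrarily small displacement within its interface, $q_j$ lies on an unobstructed generator. By Gronwall's inequality, these generators converge to a null geodesic in $\cS_\infty$ that extends to both sides of $q$. If two such sequences gave different directions at $q$, then $\cS_\infty$ would contain a broken null geodesic. Its end points would be timelike related, contradicting achronality. The limiting direction thus depends only on $q$. A diagonal argument gives continuity and locally uniform convergence.

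\paragraph{Algebraic form} By \eqref{jump}, $T_{\cS_j}$ takes values in a real three-dimensional space of matrix-valued two-forms. This space depends continuously on the tetrad and on $\ell$. In a continuous frame adapted to $\ell_\infty$, we therefore have
\begin{equation}\label{Tform}
T=\tau E,\qquad \tau=n\wedge(\psi\,\bar m+\phi\,m),
\end{equation}
where $\psi$ is now a complex measure and $\phi$ a real measure.

\subsection{Alignment with the principal null direction}

Assume from now on that $g$ is Einstein and of type N in $B$, with principal spinor $\ell_0$. Then $W^{AB}=\tau_0\,\ell_0^A\ell_0^B$, where $\tau_0$ is a non-zero multiple of $n_0\wedge\bar m_0$. We claim that $\ell_\infty\propto\ell_0$ on the support of $T$ in $B$.

Remove from $B$ the closed set of points of $\cS_\infty$ where the two directions agree. We have to show that $T=0$ on the open set that remains.

The second equation in \eqref{Teq} gives $\tau_0\wedge\tau=0$. The form $\tau_0$ is self-dual, so it annihilates $n\wedge m$. Its product with $n\wedge\bar m$ is a non-zero multiple of $(\ell_{0A}\ell_\infty^A)^2$. Hence $\psi=0$.

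To remove $\phi$, introduce the Hermitian matrix $P=\phi\,n\,\ell_\infty\ell_\infty^\dagger$ of measure-valued one-forms. Multiplying out the matrices shows that
\begin{equation}
T=\phi\,n\wedge m\,E=-\tfrac12\big(P\wedge\tilde e+e\wedge\tilde P\big).
\end{equation}
This is the variation of $\Sigma$ under $\delta e=P$. Since $De=0$, the form $DT$ is obtained from $DP$ by the same pointwise linear map that takes $De$ to $D\Sigma$. This map is injective, which is the familiar equivalence of $D\Sigma=0$ and $De=0$. So $DT=0$ implies $DP=0$, and hence
\begin{equation}
0=D^2P=F\wedge P+P\wedge F^\dagger .
\end{equation}
This is an algebraic equation between measures, and we may evaluate it in the frame adapted to $\ell_\infty$. Its lower left entry is $\phi\,W_{21}\wedge n=0$. Now $W_{21}$ is a non-zero multiple of $n_0\wedge\bar m_0$. Since $n$ is real and not proportional to $n_0$, we have $n_0\wedge\bar m_0\wedge n\neq0$. Thus $\phi=0$, and the claim follows.

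\subsection{Exclusion of twist}

We can now write \eqref{Tform} in a smooth frame adapted to $\ell_0$, and drop the subscript. In this frame $DT=0$ reads
\begin{equation}\label{taueq}
\di\tau+2a\wedge\tau=0,\qquad c\wedge\tau=0 .
\end{equation}
The Bianchi identity $DW=0$ gives the same equations for $\tau_0$. Hence $c=\rho\,\bar m$ modulo $n$, for some function $\rho$. By \eqref{dn},
\begin{equation}
n\wedge\di n=(\rho-\bar\rho)\,n\wedge m\wedge\bar m .
\end{equation}
Suppose that the twist is non-zero at some point, and choose $B$ so small that it is non-zero throughout. Then $\rho\neq0$, and $c\wedge\tau=0$ forces $\phi=0$. So $\tau$ is a measure times $n\wedge c$. We will show that $\tau=0$.

\paragraph{A complex coordinate} From $W_{21}=0$ and \eqref{Fcomp}, we get
\begin{equation}
\di c=\Big(2a+\frac{\Lambda}{3\rho}\,n\Big)\wedge c .
\end{equation}
Since $c\wedge\bar c\ne0$, the real and imaginary parts of $c$ define a foliation of codimension two. The form $c$ induces a conformal structure on the space of its leaves. Isothermal coordinates then give $c=\mathrm{e}^{\zeta}\di\xi$ locally, with complex functions $\zeta$ and $\xi$. This is the usual coordinate on twisting algebraically special spaces \cite{Exact}. The one-form $\di\zeta-2a$ is a combination of $n$ and $c$, so \eqref{taueq} becomes $\di(\mathrm{e}^\zeta\tau)=0$.

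The vector $V$ annihilates $n$, $m$ and $c$, and by \eqref{dn} its flow preserves $n$ up to scale. Around any point in the support of $\tau$, we can therefore choose coordinates $(r,u,\xi)$ centred at that point, with
\begin{equation}
V=\partial_r,\qquad n\propto\nu:=\di u+L\,\di\xi+\bar L\,\di\bar\xi,\qquad\partial_rL=0 .
\end{equation}
In these coordinates
\begin{equation}\label{mu}
\mathrm{e}^\zeta\tau=\mu\,\nu\wedge\di\xi,\qquad \di(\mu\,\nu\wedge\di\xi)=0 .
\end{equation}
Contracting with $V$ shows that $\mu$ is independent of $r$. It is thus a measure on the three-dimensional space of rays, with coordinates $(u,\xi)$. Its support $Z$ contains the origin, and the rays over $Z$ lie in $\cS_\infty$.

\paragraph{The support is a graph} Let $\Delta$ be the coordinate difference of two points of $Z$ near the origin. Achronality implies
\begin{equation}\label{small}
\nu(\Delta)=o(|\Delta|),
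\end{equation}
uniformly in the two points. For suppose that $|\nu(\Delta)|\ge\delta|\Delta|$ for some fixed $\delta>0$. The vector $\Delta\pm k|\Delta|\partial_r$ has squared norm $g(\Delta,\Delta)\mp2k|\Delta|\,n(\Delta)$. For one of the signs, and for $k$ large in terms of $\delta$, this is less than $-|\Delta|^2$. If $|\Delta|$ is small, the corresponding coordinate segment is timelike and joins the two rays, which is impossible.

Equation \eqref{small} bounds $|\Delta u|$ by a constant times $|\Delta\xi|$. Near the origin, $Z$ is therefore a Lipschitz graph $u=s(\xi)$ over a relatively closed subset $Z'$ of a disc.

The set $Z'$ has empty interior. On an open subset of $Z'$, equation \eqref{small} would make $s$ differentiable, with $\di s=-L\,\di\xi-\bar L\,\di\bar\xi$. Then $s$ would be smooth, and its graph would be an integral surface of $\nu$. This contradicts $\nu\wedge\di\nu\neq0$.

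\paragraph{Holomorphy} We test \eqref{mu} with a function $f(\xi)$ of compact support in the disc, multiplied by a cut-off in $u$ that equals one near the graph. This gives
\begin{equation}
\int\mu\,\partial_{\bar\xi}f\;\di u\,\di^2\xi=0 .
\end{equation}
By Weyl's lemma, the projection of $\mu$ to the disc is a holomorphic function. It is supported in $Z'$, which has empty interior, so it vanishes. The projection is injective on $Z$, hence $\mu$ itself vanishes near the origin.

This contradicts the choice of the origin in the support of $\tau$. So $T=0$ in $B$, contrary to its construction in section \ref{single}. The twist must vanish. Together with (A) and section \ref{construct}, this proves (C).

\section{Summary, outlook and conclusion}

\paragraph{Summary} In a metric solution of the model, the connection jumps by an infinitesimal null rotation across each interface. Where two defects cross, constant curvature in the four adjacent cells forces $\Gamma_1\wedge\Gamma_2=0$. This condition survives refinement as the field equation $W^{AB}\wedge W^{CD}=0$. For embedded defects, the Einstein limits with non-zero Weyl tensor are exactly the non-twisting waves of type N, and all of them are reached locally by exact solutions.

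\paragraph{Relevance for quantum gravity} The results are classical, but they restrict the semi-classical limit of the amplitudes proposed in \cite{W}. Metric stationary points that converge in the sense of \eqref{limit} cannot produce the field of a mass at rest. The obstruction comes from combining cells of constant curvature with corners that have trivial holonomy. Adding more defects, or defects of negative energy, does not remove it.

\paragraph{Perspectives} Three questions are not settled here.

The first concerns solutions without a tetrad. The argument of section \ref{eom} uses only $\Sigma$ and $A$. Hence (A) extends to all solutions with $\lambda=0$ that converge to a metric geometry, with $|\Sigma_j-\Sigma|$ replacing $|e_j-e|$ in \eqref{limit}. The jump of $F_{21}$ gives $\lambda\wedge c=0$, so $\lambda$ vanishes wherever $c\wedge\bar c\neq0$. We have not treated the non-metric solutions with $\lambda\ne0$.

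The second concerns weaker notions of convergence. By \eqref{lower}, a uniform approximation of a black hole by networks would need a total curvature that diverges at least like $1/\eps$. We have not excluded this, nor have we studied limits in which the connection fails to converge uniformly.

The third concerns matter. We have determined the Einstein limits and the conformally flat limits, and \eqref{example} shows that there are others. We do not know which further conditions a general solution of \eqref{main} must satisfy in order to be a limit.

\section*{Appendix: Decomposition of the curvature}

Expand $\Sigma=\Sigma^I\sigma_I$ and $W=W^I\sigma_I$ in the Pauli matrices. From \eqref{Sigma},
\begin{equation}
\Sigma^I\wedge\Sigma^J=\delta^{IJ}\Omega,\qquad
\bar\Sigma^I\wedge\bar\Sigma^J=-\delta^{IJ}\Omega,\qquad
\Sigma^I\wedge\bar\Sigma^J=0,
\end{equation}
where $\Omega=-\frac12\,m\wedge\bar m\wedge v\wedge n$ is imaginary. For a torsionless connection, the standard decomposition of the Riemann tensor \cite{Exact} is
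\begin{equation}
W^I=\Big(\Psi^{IJ}+\frac{R-4\Lambda}{12}\,\delta^{IJ}\Big)\Sigma^J+\Phi^{IJ}\bar\Sigma^J ,
\end{equation}
with $\Psi$ symmetric and traceless, and $\Phi$ Hermitian. Hence $\tr(\Sigma\wedge W)=\frac12(R-4\Lambda)\,\Omega$. If this vanishes, then
\begin{equation}
W^I\wedge W^J=\big(\Psi^2-\Phi\Phi^T\big)^{IJ}\,\Omega ,
\end{equation}
which gives \eqref{matrix}.

\end{document}
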